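\documentclass[letterpaper]{amsproc}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\KK}{\mathcal{K}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Khovanskii--Teissier Inequalities and Lefschetz Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Khovanskii--Teissier inequality to all bidegrees. On each
$H^{p,q}$ of a compact K\"ahler manifold, the determinant of the mixed
Hodge--Riemann form satisfies the Alexandrov--Fenchel inequality, and we
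characterize equality. We also prove Brunn--Minkowski inequalities for
these determinants, with exponents that are optimal among Lefschetz
modules. The results apply equally to polytopes and matroids.
\end{abstract}

\maketitle

\section{Introduction}

The intersection numbers of K\"ahler classes on a compact K\"ahler
$n$-fold $X$ satisfy the Khovanskii--Teissier inequality
\begin{equation}\label{KT}
  \Big(\int_X\alpha\beta\,\Omega\Big)^2\ \geq\
  \int_X\alpha^2\,\Omega\ \int_X\beta^2\,\Omega ,
\end{equation}
where $\Omega$ is a product of $n-2$ K\"ahler classes \cite{Gro}. On toric
varieties this is the Alexandrov--Fenchel inequality. On a fourfold it says
that the numbers $a_i=\int_X\alpha^{4-i}\beta^i$ form a log-concave
sequence. If $\alpha$ and $\beta$ span $H^{1,1}(X)$, the Hodge--Riemann
relations on $H^{2,2}(X)$ give a second inequality of the same shape:
\begin{equation}\label{rank2}
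  (a_2^2-a_1a_3)^2\ \geq\ (a_1^2-a_0a_2)\,(a_3^2-a_2a_4).
\end{equation}
Such inequalities between Toeplitz minors are well understood for algebras
with two generators \cite{MMSW}.

For general manifolds it has not been clear what replaces (\ref{KT}) in
higher degree. Its proof uses that a certain form on $H^{1,1}$ has only one
positive eigenvalue, and the forms on $H^{k,k}$ have no such property.
Fedotov conjectured a higher-order determinantal inequality for mixed
volumes \cite{BZ}, but van Handel showed that it contradicts the
Hodge--Riemann relations \cite{vH}. Li obtained Cauchy--Schwarz
inequalities on $H^{k,k}$ under restrictions on the Hodge numbers
\cite{Li}. More recently, Zeng derived inequalities of a different form
from the Hodge--Riemann relations up to degree two \cite{Zeng}.

We show here that (\ref{KT}) holds unchanged in every bidegree, once an
intersection number is read as a $1\times1$ determinant. Let
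$m=n-p-q\geq2$, fix a basis $\{x_a\}$ of $H^{p,q}(X)$, and set
\begin{equation*}
  \Delta(\omega_1,\dots,\omega_m)\ :=\
  \Big|\det\Big(\int_X x_a\,\bar x_b\,\omega_1\cdots\omega_m\Big)\Big|.
\end{equation*}
Then, for all K\"ahler classes,
\begin{equation}\label{intro}
  \Delta(\alpha,\beta,\omega_3,\dots,\omega_m)^2\ \geq\
  \Delta(\alpha,\alpha,\omega_3,\dots,\omega_m)\,
  \Delta(\beta,\beta,\omega_3,\dots,\omega_m),
\end{equation}
with equality if and only if $\alpha H^{p,q}(X)=\beta H^{p,q}(X)$. The case
$p=q=0$ is (\ref{KT}), and (\ref{rank2}) is an instance of $p=q=1$.

In \S\ref{modules} we recall Lefschetz modules and the mixed
Hodge--Riemann relations. The latter are the only deep result used in our
proofs.

In \S\ref{concavity} we compute the second variation of the unmixed
determinants $\Delta(\omega,\dots,\omega)$. These are the higher Hessians
of Maeno and Watanabe \cite{MW}, and a single one need not be log-concave
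in $\omega$. Theorem~\ref{BM} finds all products of their powers that are
log-concave for every Lefschetz module. For a threefold with cubic form
$f$, it says that $f^{1/3}\,|\Hess f|$ is log-concave on the K\"ahler cone,
where $\Hess f$ is the Hessian determinant. The exponent $1/3$ cannot be
lowered.

In \S\ref{exterior} we show that the product of the determinants in all
degrees up to a given one is a Lorentzian polynomial. Its log-concavity
alone can also be read from Griffiths' curvature formula \cite{Gri},
applied to the variation of Hodge structure over the complexified K\"ahler
cone; compare \cite{TW} for threefolds.

Finally, in \S\ref{mixed} we prove (\ref{intro}). Theorem~\ref{main} gives
a stronger statement: the quotient of the two sides is the determinant of
an operator all of whose eigenvalues are real and at least $1$. As an
application, the orders of the cokernels of integral Lefschetz maps satisfy
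the same inequality.

We do not know of a published conjecture that predicts (\ref{intro}). It
answers the general question raised above, and it has two limitations.
The determinants must be taken on the whole of $H^{p,q}(X)$, which is
unavoidable by Remark~\ref{subspace}. Also, we prove that the exponents in
Theorem~\ref{BM} are optimal for Lefschetz modules of every degree, but for
K\"ahler manifolds we show this only in dimension three.

\section{Lefschetz Modules}\label{modules}

We collect here the definitions and the known results that we need. See
\cite{Cat,AHL} for further details.

Let $\ga$ be a finite-dimensional real vector space and $\KK\subset\ga$ a
nonempty open convex cone. Given $n$, we write $m_k:=n-2k$.

\begin{definition}
  A \textsl{Lefschetz module} of degree $n$ over $(\ga,\KK)$ is a
  finite-dimensional graded real vector space $M=\oplus_{k=0}^nM^k$ with
  the following structure. It has a nondegenerate symmetric form
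  $\langle\ ,\ \rangle$ with $\langle M^i,M^j\rangle=0$ for $i+j\neq n$,
  and a linear action of $\ga$ by commuting self-adjoint operators of
  degree one. For $\omega\in\KK$ and $0\leq k\leq n/2$ we require:
  \begin{enumerate}
  \item $\omega^{m_k}\colon M^k\to M^{n-k}$ is bijective;
  \item $[x,y]:=(-1)^k\langle x,\omega^{m_k}y\rangle$ is positive definite
    on the \textsl{primitive subspace} $P^k:=M^k\cap\ker\omega^{m_k+1}$.
  \end{enumerate}
\end{definition}

We put $h_k:=\dim M^k$, and $P^k:=0$ for $k>n/2$. For $k\leq n/2$ the
Lefschetz decomposition
\begin{equation}\label{lefdec}
  M^k\ =\ \bigoplus_{j\leq k}\omega^{k-j}P^j
\end{equation}
is orthogonal for $\langle x,\omega^{m_k}y\rangle$. This form equals
$(-1)^j[\ ,\ ]$ on the $j$-th summand.

If we raise all degrees by $e$ and multiply the form by $(-1)^e$, we get a
Lefschetz module of degree $n+2e$. We call this a \textsl{shift}. Negative
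shifts are allowed when the lowest graded pieces vanish.

\begin{example}\label{kahler}
  Let $X$ be a compact K\"ahler $n$-fold, $\ga=H^{1,1}(X,\R)$, and $\KK$
  the K\"ahler cone. Then $M^k=H^{k,k}(X,\R)$, with the intersection form,
  is a Lefschetz module of degree $n$.

  More generally, fix $e\geq0$, regard $M^k=H^{k,k+e}(X)$ as a real vector
  space, and set
  \begin{equation*}
    \langle x,y\rangle\ :=\ \operatorname{Re}\Big(i^{-e}(-1)^{e(e-1)/2}
    \int_Xx\,\bar y\Big).
  \end{equation*}
  By the Hodge--Riemann relations, this is a Lefschetz module of degree
  $n-e$.
\end{example}

\begin{example}\label{others}
  A simple polytope gives a Lefschetz module whose pairing is the mixed
  volume; here $\KK$ consists of the polytopes with the same normal fan
  \cite{McM}. The intersection cohomology of an arbitrary polytope
  \cite{Karu} and the Chow ring of a matroid \cite{AHK} are further
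  examples.

  Let $f$ be a cubic form on $\ga$. Suppose that at every point of $\KK$ it
  is positive and its Hessian is nondegenerate with exactly one positive
  eigenvalue. Then the Poincar\'e duality algebra
  $\R\oplus\ga\oplus\ga^*\oplus\R$ with cubic form $f$ is a Lefschetz
  module of degree $3$.
\end{example}

The next theorem is due to Dinh and Nguy\^en \cite{DN} for K\"ahler
manifolds. Cattani \cite{Cat} proved it in general, using the descent lemma
for nilpotent orbits \cite{CKS}.

\begin{theorem}\label{HR}
  Let $M$ be a Lefschetz module, $0\leq k\leq n/2$, $m=m_k$, and
  $\omega_0,\dots,\omega_m\in\KK$. Then
  $\omega_1\cdots\omega_m\colon M^k\to M^{n-k}$ is bijective, and
  \begin{equation*}
    (-1)^k\langle x,\omega_1\cdots\omega_m\,x\rangle>0
  \end{equation*}
  for every nonzero $x\in M^k$ with $\omega_0\omega_1\cdots\omega_m\,x=0$.
\end{theorem}

\begin{definition}
  Fix a basis $\{x_a\}$ of $M^k$, where $m=m_k\geq1$. The \textsl{mixed}
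  and \textsl{unmixed Lefschetz determinants} are
  \begin{equation*}
    \Delta_k(\omega_1,\dots,\omega_m):=
    \big|\det\big(\langle x_a,\omega_1\cdots\omega_m\,x_b\rangle\big)\big|,
    \qquad D_k(\omega):=\Delta_k(\omega,\dots,\omega).
  \end{equation*}
  An empty determinant equals $1$.
\end{definition}

A change of basis multiplies $\Delta_k$ by a positive constant. By
Theorem~\ref{HR}, $\Delta_k$ is positive on $\KK^m$. Hence $D_k$ agrees on
$\KK$ with a homogeneous polynomial of degree $m_kh_k$.

For the module $\oplus_kH^{k,k+e}(X)$ of Example~\ref{kahler}, $\Delta_k$
is a constant times the square of the Hermitian determinant in the
introduction. Complex conjugation reduces the case $p>q$ to $p<q$.

\section{Concavity}\label{concavity}

In this section we study how the unmixed determinants vary with $\omega$.
Fix $\omega\in\KK$ and $v\in\ga$, and let a prime denote the derivative at
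$t=0$ along $\omega+tv$.

For $2k<n$ define $T_k\colon M^k\to M^k$ by
$\omega^{m_k}T_k=\omega^{m_k-1}v$. Then
\begin{equation}\label{split}
  vx\ =\ \omega\,T_kx+U_kx,\qquad U_kx\in P^{k+1}.
\end{equation}
Since $v$ commutes with $\omega$, the map $U_k$ vanishes on
$\omega M^{k-1}$. We regard it as a map $P^k\to P^{k+1}$.

Let $W_k\colon P^k\to P^k$ be the self-adjoint operator defined by
$[x,W_ky]=(-1)^k\langle x,\omega^{m_k-1}vy\rangle$. Taking adjoints with
respect to the inner products $[\ ,\ ]$, put
\begin{equation*}
  w_k:=\tr W_k^2\ \geq0,\qquad u_k:=\tr U_k^*U_k\ \geq0.
\end{equation*}

\begin{prop}\label{second}
  For $2k<n$, the function $\ell_k:=m_k^{-1}\log D_k$ satisfies
  \begin{equation}\label{variation}
    -\ell_k''\ =\ \sum_{j\leq k}w_j-2\sum_{j<k}u_j+(m_k-1)\,u_k .
  \end{equation}
\end{prop}

\begin{proof}
  Write $m=m_k$, $T=T_k$ and $B(x,y)=\langle x,\omega^my\rangle$. The
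  operator $T$ is self-adjoint for $B$. If $m\geq2$, then (\ref{split})
  gives
  \begin{equation*}
    \langle vx,\omega^{m-2}vy\rangle\ =\ B(Tx,Ty)+(-1)^{k+1}[U_kx,U_ky].
  \end{equation*}
  Therefore $\langle x,(\omega+tv)^my\rangle=B(x,S_ty)$, where
  \begin{equation*}
    S_t\ =\ 1+t\,mT+\tfrac12t^2m(m-1)\big(T^2-U_k^*U_k\big)+O(t^3).
  \end{equation*}
  Here $U_k^*U_k$ is extended by zero on $\omega M^{k-1}$. The formula also
  holds for $m=1$. Differentiating $\log\det S_t$ twice, we obtain
  \begin{equation}\label{logdet}
    (\log D_k)''\ =\ m(m-1)(\tr T^2-u_k)-m^2\tr T^2
    \ =\ -m\tr T^2-m(m-1)u_k .
  \end{equation}

  We now write $T$ in blocks with respect to (\ref{lefdec}). For $x\in P^j$
  and $y\in P^i$, with $i,j\leq k$,
  \begin{equation*}
    B(\omega^{k-i}y,\,T\omega^{k-j}x)\ =\
    \langle y,\omega^{n-i-j-1}vx\rangle .
  \end{equation*}
  If $i\geq j+2$ this vanishes, because $\omega^{n-2i+1}y=0$. By symmetry
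  it vanishes if $j\geq i+2$. It equals $(-1)^j[y,W_jx]$ for $i=j$. By
  (\ref{split}), it equals $(-1)^{j+1}[y,U_jx]$ for $i=j+1$.

  Thus $T$ is block tridiagonal. Its diagonal blocks are the $W_j$, and its
  blocks between $P^j$ and $P^{j+1}$ are $U_j$ and $-U_j^*$. Hence
  $\tr T^2=\sum_{j\leq k}w_j-2\sum_{j<k}u_j$, and (\ref{variation}) follows
  from (\ref{logdet}).
\end{proof}

The negative terms in (\ref{variation}) can be cancelled exactly by
determinants of lower degree. For $2k<n$ define
\begin{equation*}
  \Phi_k\ :=\ D_k^{(m_k+1)/m_k}\ \prod_{j<k}D_j^{2/m_j}.
\end{equation*}
This function is homogeneous of degree $d_k=(m_k+1)h_k+2\sum_{j<k}h_j$.

\begin{theorem}\label{BM}
  For every Lefschetz module of degree $n$ and every $k<n/2$, the function
  $\log\Phi_k$ is concave on $\KK$. If $h_k>0$, then
  \begin{equation}\label{BMineq}
    \Phi_k(\alpha+\beta)^{1/d_k}\ \geq\
    \Phi_k(\alpha)^{1/d_k}+\Phi_k(\beta)^{1/d_k},
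    \qquad\alpha,\beta\in\KK .
  \end{equation}

  Conversely, suppose that a product $\prod_{k<n/2}D_k^{a_k}$, with
  $a_k\in\R$, is log-concave for every Lefschetz module of degree $n$. Then
  it is a product of nonnegative powers of the $\Phi_k$.
\end{theorem}

\begin{proof}
  We have $\log\Phi_k=(m_k+1)\ell_k+2\sum_{j<k}\ell_j$. Apply
  (\ref{variation}) to each term of $-(\log\Phi_k)''$. The coefficient of
  $w_i$, for $i\leq k$, is $(m_k+1)+2(k-i)=m_i+1$. The coefficient of
  $u_i$, for $i<k$, is
  \begin{equation*}
    2(m_i-1)-2\big((m_k+1)+2(k-1-i)\big)\ =\ 0 .
  \end{equation*}
  Consequently
  \begin{equation}\label{positive}
    -(\log\Phi_k)''\ =\ \sum_{i\leq k}(m_i+1)\,w_i+(m_k^2-1)\,u_k\ \geq\ 0 .
  \end{equation}
  So $\Phi_k^{1/d_k}$ has convex superlevel sets. Being homogeneous of
  degree one, it is superadditive, which is (\ref{BMineq}).

  For the converse, the $\log\Phi_k$ are obtained from the $\log D_k$ by an
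  invertible triangular transformation. We may therefore write the given
  product as $\prod\Phi_k^{c_k}$, and we must show that $c_k\geq0$.

  Suppose first that $m=m_k\geq2$. Let $N^0=\R\subset\C$, let $N^j=\C$ for
  $0<j<m$, and let $N^m=\C/i\R$. Pair complementary degrees by
  $\operatorname{Re}(zz')$. Let $\omega$ and $v$ act, raising the degree,
  as multiplication by $1$ and by $i$. The primitive subspaces for $\omega$
  are $\R\subset N^0$ and $i\R\subset N^1$, and the Hodge--Riemann
  relations hold on both. These conditions are open, so $N$ is a Lefschetz
  module over a small cone around $\omega$ in the span of $\omega$ and $v$.

  Shift $N$ by $k$. The resulting module has degree $n$. In it $u_k=1$,
  while all other $u_j$ and all $w_j$ vanish. By (\ref{positive}),
  log-concavity forces $c_k(m_k^2-1)\geq0$.

  If $m_k=1$, shift $H^*(\mathbb{P}^1,\R)$ by $k$ and take $v=\omega$. Then
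  only $w_k$ is nonzero. Since $k$ is the largest index, (\ref{positive})
  again gives $c_k\geq0$.
\end{proof}

For $k=0$ in Example~\ref{kahler}, (\ref{BMineq}) is the usual concavity of
$(\int_X\omega^n)^{1/n}$. The first new case is the following.

\begin{example}
  For $n=3$ we have $\Phi_1=D_0^{2/3}D_1^2$. Thus $f^{1/3}|\Hess f|$ is
  log-concave for every cubic as in Example~\ref{others}.

  The manifold of full flags in $\C^3$ has nef generators $e_1,e_2$ with
  $e_1^3=e_2^3=0$ and $e_1^2e_2=e_1e_2^2=1$. At
  $\omega=(1+y)e_1+(1-y)e_2$ we find
  \begin{equation*}
    D_0=6(1-y^2),\qquad D_1=3+y^2 .
  \end{equation*}
  Hence $D_0^{\,s}D_1$ is not log-concave when $s<1/3$. In particular $D_1$
  itself is not log-concave.
\end{example}

\section{Exterior Powers}\label{exterior}

If we give all the determinants the same exponent, the product is a
polynomial, and it has a stronger property than log-concavity.

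We use the following criterion \cite[Theorem~2.25]{BH}. A homogeneous
polynomial with all coefficients positive is \textsl{Lorentzian} if each of
its quadratic partial derivatives has at most one positive eigenvalue.
Limits of Lorentzian polynomials are Lorentzian.

\begin{theorem}\label{lorentzian}
  Let $k<n/2$ with $h_k>0$, and put $d=\sum_{j\leq k}m_jh_j$. There is a
  Lefschetz module $E$ of degree $d$ over $(\ga,\KK)$, with $E^0=\R\xi$,
  and a constant $c>0$ such that
  \begin{equation*}
    D_0(\omega)\cdots D_k(\omega)\ =\ c\,\langle\xi,\omega^d\xi\rangle,
    \qquad\omega\in\KK .
  \end{equation*}
  For any $\omega_1,\dots,\omega_r$ in the closure of $\KK$, the polynomial
  $(D_0\cdots D_k)(\sum y_i\omega_i)$ is Lorentzian.
\end{theorem}

\begin{proof}
  A tensor product of Lefschetz modules, with the product form and the
  action $a\otimes1+1\otimes a$, is again a Lefschetz module. Indeed, for
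  fixed $\omega$ each factor is an orthogonal sum of shifts of modules
  $H^*(\mathbb{P}^m,\R)$. The assertion thus reduces to the Hodge--Riemann
  relations on a product of two projective spaces.

  Let $x_1,\dots,x_N$ be a graded basis of $\oplus_{j\leq k}M^j$.
  Alternation on $M^{\otimes N}$ is a self-adjoint projection of degree
  zero that commutes with $\ga$. So $\Lambda^NM$ is a Lefschetz module of
  degree $Nn$. Its lowest nonzero piece has degree
  $\delta=\sum_{j\leq k}jh_j$ and is spanned by
  $\xi=x_1\wedge\dots\wedge x_N$. Let $E$ be its shift by $-\delta$, which
  has degree $Nn-2\delta=d$.

  On tensors, $e^\omega$ acts on each factor separately. Comparing degrees,
  we see that $\langle\xi,\omega^d\xi\rangle$ is a nonzero constant times
  \begin{equation*}
    G(\omega)\ :=\ \det\big(\langle x_a,e^\omega x_b\rangle\big).
  \end{equation*}
  A graded change of basis multiplies $G$ and $D_0\cdots D_k$ by the same
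  factor. So we may compute their quotient at a given $\omega\in\KK$ in the
  basis $\omega^ip$, where $p$ runs over an orthonormal basis of $P^j$ and
  $i+j\leq k$.

  In this basis every $D_j(\omega)$ equals $1$. The matrix defining $G$ has
  one diagonal block for each $p$, with entries $(-1)^j/(m_j-i-i')!$ for
  $0\leq i,i'\leq k-j$. The quotient therefore does not depend on $\omega$.
  Both $D_0\cdots D_k$ and $\langle\xi,\omega^d\xi\rangle$ are positive on
  $\KK$, and the first assertion follows.

  For the second assertion we may assume, by passing to a limit, that all
  $\omega_i$ lie in $\KK$. Theorem~\ref{HR} for $E^0$ shows that all
  coefficients are positive. Let $d\geq2$, and let $\Omega$ be a product of
  $d-2$ of the $\omega_i$. By Theorem~\ref{HR}, the form
  $\langle x,\Omega y\rangle$ on $E^1$ is negative definite on the kernel
  of $\omega_1\Omega\colon E^1\to E^d\cong\R$. It therefore has at most one
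  positive eigenvalue. The same is true of its pullback under
  $y\mapsto\sum y_i\omega_i\xi$, which is the required quadratic form.
\end{proof}

\begin{example}
  For a cubic as in Example~\ref{others}, the product $f\cdot|\Hess f|$ is
  Lorentzian in any generators taken from the closure of $\KK$. In
  particular its coefficients are nonnegative, and they satisfy all the
  Alexandrov--Fenchel inequalities.
\end{example}

\section{Mixed Determinants}\label{mixed}

Since $\Delta_k$ is not multilinear, inequalities for $D_k$ do not
determine the behavior of the mixed determinants. In fact the mixed
inequality needs no correction from lower degrees.

Let $m=m_k\geq2$ and $\alpha,\beta,\omega_3,\dots,\omega_m\in\KK$. Write
$\Omega=\omega_3\cdots\omega_m$. By Theorem~\ref{HR}, the three maps
$\alpha^2\Omega$, $\alpha\beta\Omega$ and $\beta^2\Omega$ are isomorphisms
from $M^k$ to $M^{n-k}$. We form their cross-ratio
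\begin{equation*}
  R\ :=\ (\beta^2\Omega)^{-1}(\alpha\beta\Omega)
  (\alpha^2\Omega)^{-1}(\alpha\beta\Omega)\ \colon\ M^k\to M^k .
\end{equation*}
The following is our main result.

\begin{theorem}\label{main}
  The operator $R$ is diagonalizable, and its eigenvalues are real and at
  least $1$. The number of eigenvalues greater than $1$, counted with
  multiplicity, is $\dim(\alpha M^k+\beta M^k)-h_k$. In particular,
  \begin{equation}\label{AF}
    \Delta_k(\alpha,\beta,\omega_3,\dots,\omega_m)^2\ \geq\
    \Delta_k(\alpha,\alpha,\omega_3,\dots,\omega_m)\,
    \Delta_k(\beta,\beta,\omega_3,\dots,\omega_m),
  \end{equation}
  with equality if and only if $\alpha M^k=\beta M^k$.
\end{theorem}

\begin{proof}
  On $M^{k+1}$ consider the form $(y,y'):=\langle y,\Omega y'\rangle$. On
  $M^k$ put
  \begin{equation*}
    A(x,x'):=(\alpha x,\alpha x'),\qquad B(x,x'):=(\beta x,\beta x').
  \end{equation*}
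  All three forms are nondegenerate by Theorem~\ref{HR}. Hence
  \begin{equation*}
    M^{k+1}\ =\ \alpha M^k\oplus P,\qquad
    P:=M^{k+1}\cap\ker(\alpha\Omega),
  \end{equation*}
  is an orthogonal decomposition. By Theorem~\ref{HR} in degree $k+1$, the
  form $(-1)^{k+1}(\ ,\ )$ is positive definite on $P$.

  For $x\in M^k$ write
  \begin{equation*}
    \beta x\ =\ \alpha\,Tx+Ux,\qquad Tx\in M^k,\quad Ux\in P .
  \end{equation*}
  Multiplying by $\alpha\Omega$ gives
  $T=(\alpha^2\Omega)^{-1}(\alpha\beta\Omega)$. It follows that
  \begin{equation*}
    A(Tx,Tx')\ =\ \langle Tx,\alpha\beta\Omega\,x'\rangle\ =\
    \langle\alpha\beta\Omega\,x,Tx'\rangle\ =\ B(x,Rx').
  \end{equation*}
  On the other hand, orthogonality gives
  $B(x,x')=A(Tx,Tx')+(Ux,Ux')$. Therefore
  \begin{equation}\label{key}
    B\big(x,(R-1)x'\big)\ =\ -(Ux,Ux').
  \end{equation}
  In particular $R$ is self-adjoint for $B$.

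  The form $B$ is indefinite in general, so (\ref{key}) does not yet locate
  the spectrum of $R$. Here we use commutativity. For $z\in M^{k-1}$ we
  have $\beta(\alpha z)=\alpha(\beta z)$, and so $U(\alpha z)=0$. By
  (\ref{key}), $R$ is the identity on $\alpha M^{k-1}$.

  The restriction of $B$ to $\alpha M^{k-1}$ is
  $\langle z,\alpha^2\beta^2\Omega\,z'\rangle$. It is nondegenerate by
  Theorem~\ref{HR} in degree $k-1$; for $k=0$ there is nothing to check. We
  obtain a $B$-orthogonal decomposition
  \begin{equation*}
    M^k\ =\ \alpha M^{k-1}\oplus S,\qquad
    S:=M^k\cap\ker(\alpha\beta^2\Omega),
  \end{equation*}
  which $R$ preserves. Theorem~\ref{HR} in degree $k$, with
  $\omega_0=\alpha$, shows that $(-1)^kB$ is positive definite on $S$. For
  $x\in S$, (\ref{key}) gives
  \begin{equation*}
    (-1)^kB\big(x,(R-1)x\big)\ =\ (-1)^{k+1}(Ux,Ux)\ \geq\ 0,
  \end{equation*}
  with equality only if $Ux=0$.

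  Thus $R-1$ is a positive semidefinite operator on the Euclidean space
  $S$, and it vanishes on $\alpha M^{k-1}$. Its rank is the rank of $U$,
  namely $\dim(\alpha M^k+\beta M^k)-h_k$. Finally, $|\det R|$ is the
  quotient of the two sides of (\ref{AF}). Since $\alpha$ and $\beta$ are
  both injective on $M^k$, this rank is zero exactly when
  $\alpha M^k=\beta M^k$.
\end{proof}

Applying the theorem to Example~\ref{kahler} proves (\ref{intro}) and its
equality case. For simple polytopes with a common normal fan, (\ref{AF})
compares three determinants whose entries are mixed volumes. For $k=0$ it
is the Alexandrov--Fenchel inequality.

\begin{corollary}\label{product}
  Let $m=m_k\geq2$, and let $\omega_1,\dots,\omega_m$ lie in the closure of
  $\KK$. Then
  \begin{equation}\label{geomean}
    \Delta_k(\omega_1,\dots,\omega_m)^m\ \geq\
    D_k(\omega_1)\cdots D_k(\omega_m).
  \end{equation}
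\end{corollary}

\begin{proof}
  By continuity we may assume that all $\omega_s$ lie in $\KK$. For
  $I=(i_1,\dots,i_m)\in\Z_{\geq0}^m$ with sum $m$, let $\Delta_k(I)$ be the
  mixed determinant in which $\omega_s$ occurs $i_s$ times. Put
  \begin{equation*}
    g(I)\ :=\ \log\Delta_k(I)-\frac1m\sum_si_s\log D_k(\omega_s).
  \end{equation*}
  Among the minimizers of $g$, choose $I$ with $\sum i_s^2$ largest.

  Suppose that two entries $i_s,i_t$ are positive. By (\ref{AF}),
  \begin{equation*}
    2g(I)\ \geq\ g(I+e_s-e_t)+g(I-e_s+e_t).
  \end{equation*}
  Then both neighbors are minimizers, and one of them has a larger sum of
  squares. This is a contradiction. So $I$ has a single nonzero entry, and
  $g(I)=0$. Hence $g(1,\dots,1)\geq0$.
\end{proof}

In particular, if each of $m$ nef classes satisfies the hard Lefschetz
theorem on $H^{p,q}(X)$, then so does their product. Criteria for the
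Lefschetz property of products of nef classes are given in \cite{LZ,Hu}.
The inequality (\ref{geomean}) adds a lower bound for the determinant.

We turn to integral cohomology. Let $X$ be smooth and projective of
dimension $n=d+m$, and let $L_1,\dots,L_m$ be ample line bundles. Denote by
$N(L_1,\dots,L_m)$ the order of the cokernel of
\begin{equation*}
  c_1(L_1)\cdots c_1(L_m)\ \colon\ H^d(X,\Z)/\mathrm{tors}\ \to\
  H^{2n-d}(X,\Z)/\mathrm{tors}.
\end{equation*}
For $d=0$ this is the intersection number of the $L_i$.

\begin{corollary}
  If $m\geq2$, then
  \begin{equation*}
    N(L_1,L_2,L_3,\dots,L_m)^2\ \geq\
    N(L_1,L_1,L_3,\dots,L_m)\,N(L_2,L_2,L_3,\dots,L_m).
  \end{equation*}
  Equality holds if and only if $c_1(L_1)H^d(X,\C)=c_1(L_2)H^d(X,\C)$.
\end{corollary}

\begin{proof}
  By Poincar\'e duality, $N$ is the absolute determinant of the form
  $\int_Xx\,\bar y\,c_1(L_1)\cdots c_1(L_m)$ in an integral basis. This
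  form is block diagonal for the Hodge decomposition. So $N$ is the product
  of the determinants on the spaces $H^{p,q}(X)$ with $p+q=d$, up to a
  constant independent of the $L_i$. Now multiply the inequalities
  (\ref{intro}).
\end{proof}

\begin{example}
  The equality case does not depend on $\omega_3,\dots,\omega_m$. On
  $H^{0,0}$ it means that $\alpha$ and $\beta$ are proportional, but in
  higher degree there are other possibilities.

  Let $X$ be the blow-up of a point on $Y$, with exceptional divisor $E$.
  Take K\"ahler classes $\alpha=H-aE$ and $\beta=H-bE$, where $H$ comes
  from $Y$. For $1\leq k\leq(n-2)/2$, both $\alpha H^{k,k}(X)$ and
  $\beta H^{k,k}(X)$ equal $H\cdot H^{k,k}(Y)\oplus\C E^{k+1}$. Hence
  equality holds on $H^{k,k}(X)$, even when $a\neq b$.
\end{example}

\begin{remark}\label{subspace}
  One cannot replace $M^k$ in (\ref{AF}) by a subspace. The sequence
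  $(1,4,5,4,1)$ is log-concave. By \cite{Huh}, some positive multiple of it
  is the multidegree of an irreducible fourfold in
  $\mathbb{P}^4\times\mathbb{P}^4$. After resolving singularities and
  perturbing the two hyperplane classes, we obtain K\"ahler classes
  $\alpha,\beta$ that violate (\ref{rank2}), since $9^2<11\cdot11$. Thus
  (\ref{AF}) fails on the span of $\alpha$ and $\beta$, although it holds
  on all of $H^{1,1}$.
\end{remark}

\end{document}
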